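\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ratmap}{\dashrightarrow}

\title[Birigidity of weighted complete intersections]{A short proof of birigidity for $14$ families of $\mathbb{Q}$-Fano $3$-fold weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okada proved that every quasismooth member of $14$ families of $\Q$-Fano $3$-fold weighted complete intersections of codimension $2$ is birational to exactly two Mori fiber spaces.
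We give a shorter proof, which treats the two spaces together.
All the involutions needed, including the ``invisible'' ones, come from one elementary lemma.
\end{abstract}

\maketitle

\section{Introduction}

Iano-Fletcher \cite{IF} lists $85$ families of anticanonically embedded $\Q$-Fano $3$-fold weighted complete intersections of codimension $2$.
For $14$ of them, Okada \cite{Ok1,Ok2} found all the Mori fiber spaces birational to an arbitrary quasismooth member.
Our purpose is to reprove this result by a shorter argument.

A $\Q$-Fano variety is \emph{birationally birigid} if, up to isomorphism, exactly two Mori fiber spaces are birational to it.

We recall the background.
Quasismooth anticanonically embedded weighted hypersurfaces are birationally rigid, by Corti--Pukhlikov--Reid \cite{CPR} for general members and by Cheltsov--Park \cite{CP} for all members.
Corti--Mella \cite{CM} gave a birigid example.
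The rigid families of codimension $2$ are treated in \cite{Ok1}, \cite{AZ} and, most recently, \cite{Ok26}.
See \cite{DGO} for a survey.

Let $\cG_i$ be the set of quasismooth members of family No.~$i$.
To each $X \in \cG_i$, for $i$ as below, there corresponds a weighted hypersurface $X'$ with a $cAx/2$ or $cAx/4$ point.
Its equation is \eqref{eq:F}.

\begin{Thm}[{Okada \cite{Ok2}}] \label{thm:main}
Let
\[
i \in \{17,19,23,29,30,41,42,49,50,55,69,74,77,82\}.
\]
Every $X \in \cG_i$ is birationally birigid: the Mori fiber spaces birational to $X$ are $X$ and $X'$.
\end{Thm}

\begin{Cor}
No member of these families is rational.
\end{Cor}

The only earlier proof known to us classifies the maximal singularities of $X$ in \cite{Ok1} and those of $X'$ in \cite{Ok2}.
Its hardest part concerns special members of No.~19.
There, following \cite{CP}, ``invisible'' involutions are constructed from chains of blowups, a log flip and log abundance.
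We keep the method of maximal singularities and make three simplifications.
\begin{enumerate}
\item We write the families with two parameters and study $X$ and $X'$ together.
The untwisting between them becomes a short computation with a valuation.
\item One lemma (Lemma \ref{lem:inv}) gives every involution, with no flips, flops or abundance.
The invisible involution of $X'$ turns out to be the Galois involution of an explicit map of degree $2$.
That of $X$ is the inversion on an explicit family of intersections of two quadrics.
\item The other quotient points are excluded by subtracting a multiple of one divisor on a surface (Lemma \ref{lem:excl}, with one variant).
\end{enumerate}
From \cite{Ok1,Ok2} we take the standard equations, which define $X'$, and no other result.
We show that our maps lower the degree; we do not need to know that they are Sarkisov links.
Lemma \ref{lem:curve} also covers a cuspidal curve on special members of No.~23, which does not seem to be listed in \cite{Ok2}.

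Several ideas are borrowed.
The maps between $X$ and $X'$ are those of \cite{CM,Ok1,Ok2}.
Quadratic and elliptic involutions, isolating forms and test classes come from \cite{CPR}, and the toric description of blowups from \cite{BZ,AZ}.
Reflection in a section, and the use of infinitely many $K$-trivial curves, come from \cite{CP}.
Lemmas \ref{lem:two} and \ref{lem:excl} are variants of criteria in \cite{CP,Ok2}.
The count of divisors in Proposition \ref{prop:cAx} is due to Hayakawa \cite{Ha}; we include a direct proof.

\section{Preliminaries and the structure of proof}

\subsection{Notation and convention}

The ground field is $\C$.
A $\Q$-Fano variety is $\Q$-factorial and terminal, with Picard number one.
The letter $V$ stands for $X$ or $X'$.
We write $A$ for $-K_V$ and its pullbacks, and put $\deg C = A \cdot C$ for a curve $C$.
The vertex of a coordinate $t$ is $\p_t$.
On normal surfaces we use Mumford's intersection numbers.

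Let $\cH \subset |nA|$ be a movable linear system with general member $H$.
We call $n$ its degree.
An extremal divisorial extraction with exceptional divisor $E$ is a \emph{maximal singularity} of $\cH$ if $\ord_E H > n \, a(E)$, where $a(E)$ is the discrepancy.
Its center is then a \emph{maximal center}.
A birational map from $V$ to $X$ or $X'$ \emph{untwists} it if the transform of $\cH$ has degree less than $n$.

\subsection{Known results}

We use the following standard facts.

\begin{Thm} \label{thm:known}
\begin{enumerate}
\item \cite[2.10, 4.2]{Co95}
Let $T \to T_0$ be a Mori fiber space.
Fix a very ample system $|-\mu K_T + D|$, where $D$ is the pullback of an ample divisor on $T_0$.
If a birational map $V \ratmap T$ is not an isomorphism, the transform of this system has a maximal singularity.
\item \cite{Kaw}
If the center of an extremal extraction contains a terminal point of type $\frac1r(1,r',r-r')$, then the extraction is the weighted blowup with these weights (the \emph{Kawamata blowup}).
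\item \cite[Theorems 1.2, 1.3]{Ka}
An extremal extraction centered at a point of type $cAx/b$, $b = 2, 4$, has discrepancy $1/b$.
\item \cite[Theorem 5.3.2]{CPR}
Let a nonsingular point $\p$ be a maximal center.
Then $\mult_\p (H_1 \cdot H_2) > 4n^2$ for general $H_1, H_2 \in \cH$, and $(S, \frac1n H|_S)$ is not log canonical at $\p$ for a nonsingular surface germ $S \ni \p$.
\item \cite[XI, 3.14]{SGA}
An isolated complete intersection singularity of dimension at least $4$ is factorial.
\item \cite{De}
A proper flat family of integral curves of arithmetic genus one, with a section in the smooth locus, is locally a family of Weierstrass cubics.
In particular, fiberwise inversion is biregular.
\end{enumerate}
\end{Thm}

For a Kawamata blowup $Y \to V$ we write $B = -K_Y = A - \frac1r E$.
Then $B^3 = A^3 - 1/(r r'(r-r'))$.
If it is a maximal singularity, the proper transform of $H$ satisfies
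\begin{equation} \label{eq:max}
H_Y \sim_\Q nB - cE \quad \text{with } c > 0.
\end{equation}
A curve with $B \cdot C \le 0$ is not contained in $E$, so $A \cdot C > 0$ and $E \cdot C > 0$.
Thus \eqref{eq:max} gives $H_Y \cdot C < 0$.
As $\cH$ is movable, there are only finitely many such curves.

\subsection{Definition of families and standard equations}

Each family has a type and two parameters $e$ and $a$.
We put $b = 2e$.
\[
\begin{array}{c|c|l|l}
\text{Type} & e & a & \text{No.} \\ \hline
\mathrm{I} & 1 & 2,3,4 & 19, 30, 42 \\
\mathrm{I} & 2 & 1,3 & 23, 50 \\
\mathrm{II} & 1 & 1,2,3,4,5,6 & 17,29,41,55,69,77 \\
\mathrm{II} & 2 & 1,3,5 & 49,74,82
\end{array}
\]
The coordinates of $X$ are $x,s,y,z,u,v$ and those of $X'$ are $x,s,y,z,w$.
Their degrees are as follows.
\[
\begin{array}{c|ccccccc}
 & x & s & y & z & u & v & w \\ \hline
\mathrm{I} & 1 & e & a & a+e & a+b & a+b & b \\
\mathrm{II} & 1 & e & a & a+3e & a+b & a+2b & b
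\end{array}
\]
Quasismoothness at $\p_z,\p_u,\p_v$ allows us to write $X$ in the standard form of \cite{Ok2}:
\begin{equation} \label{eq:X}
F_1 = vy + uL + g = 0, \qquad F_2 = vu - h = 0,
\end{equation}
with $g,h \in \C[x,s,y,z]$.
In type I we have $L = y + f(x,s)$, and $z^2$ occurs in $g$.
In type II we have $L = u + f(x,s,y)$, and $z^2$ occurs in $h$.
We scale the coefficient of $z^2$ to $1$.
Substituting $u = wy$ and eliminating $v$ gives the equation of $X'$:
\begin{equation} \label{eq:F}
F = w^2 y L + wg + h = 0.
\end{equation}
On $X$ we have $A^3 = 4/(ea \deg v)$.
On $X'$ we have $A^3 = (a+b)/(e^2a(a+e))$ in type I and $A^3 = 1/(e^2a)$ in type II.

We freely use shifts $w \mapsto w + q(x,s,y,z)$.
They preserve the shape of \eqref{eq:F}, and are induced by $u \mapsto u + qy$ together with a change of $v$.
In type I, exchanging $(u,y)$ with $(v,y+f)$ preserves the shape of \eqref{eq:X} and leads to the same $X'$.
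We call this the \emph{symmetry}.

Let $R$ and $R'$ be the coordinate rings of $X$ and $X'$, so that $R[1/y] = R'[1/y]$.
Write $f_0,g_0,h_0$ for $f,g,h$ with $y = 0$, and put $\p' = \p_w$.

\begin{Lem} \label{lem:basic}
\begin{enumerate}
\item The rings $R$ and $R'$ are factorial, and the coordinates are prime elements.
\item At a common zero $\zeta \ne 0$ of $g_0$ and $h_0$, we have $(f_0, dg_0) \ne 0$.
\item $X'$ is quasismooth outside $\p'$.
\end{enumerate}
\end{Lem}

\begin{proof}
The ring $R$ is factorial by Theorem \ref{thm:known}(5).
The coordinates are irreducible, since the equations have no linear terms.
A common factor of $g_0$ and $h_0$ would give a common component of $(y=0)$ and $(u=0)$ on $X$, so there is none.
Hence $R'/(y) = \C[x,s,z,w]/(wg_0+h_0)$ is a domain, and $R'$ is factorial by Nagata's criterion.

The cone over $X$ contains the point with $(x,s,z) = \zeta$, $y = u = 0$ and any value of $v$.
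For $v = -\partial g/\partial y$ we get $dF_1 = f_0 \, du + dg_0$, which proves (2).

A singular point of the cone over $X'$, off the $w$-axis, has $y = 0$.
Then $\partial F/\partial w = g_0 = 0$, so $h_0 = 0$.
At the corresponding point with $v = wf_0$ we find
\[
w \, dF_1 - dF_2 = w^2 f_0 \, dy + w \, dg + dh = dF = 0.
\]
This contradicts the quasismoothness of $X$.
\end{proof}

Two curves will be important.
The first is $\Lambda = (x = s = 0)$.
It has no component in $(y=0)$, so its components on $X$ and $X'$ correspond.
In type II it is irreducible, since the discriminant of $F|_\Lambda$ in $z$ is cubic in $w$.
In type I with $a > 1$, the polynomial $F|_\Lambda$ is
\[
\begin{array}{ll@{\qquad}ll}
\text{No.~19:} & z^2(w+\alpha y) + y^2 Q(w,y), & \text{No.~30:} & w(z^2+wy^2) + \alpha y^2 z, \\
\text{No.~42:} & w(z^2+wy^2) + \alpha y^3, & \text{No.~50:} & w(z^2+wy^2) + \alpha y^3 z.
\end{array}
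\]
By quasismoothness, the monic quadric $Q$ has distinct roots, and $\alpha \ne 0$ in No.~42.
In Nos.~30 and 50, the curve is reducible only if $\alpha = 0$.
In No.~19 it is reducible only if $w + \alpha y$ divides $Q$.
A shift of $w$ then gives
\begin{equation} \label{eq:19}
F|_\Lambda = w(z^2 + wy^2 + \beta y^3), \qquad \beta \ne 0.
\end{equation}

The second curve, for $e = 2$, is $\Lambda' = (x=y=0) \subset X'$.
Its equation is
\[
z^2(w + \alpha s^2) + s^{a+2}(\beta w + \gamma s^2) \ \ \text{(type I)}, \qquad
z^2 + s^{a+4}(\beta w + \gamma s^2) \ \ \text{(type II)}.
\]
Here $(\beta,\gamma) \ne 0$.
Otherwise $X$ would contain $\p_s$ and fail to be quasismooth there, since $s$ is its only coordinate of even degree.
The curve is irreducible unless the type is I and $\gamma = \alpha\beta$.
In that case it splits into
\[
\Lambda_1 = (w + \alpha s^2 = 0), \qquad \Lambda_2 = (z^2 + \beta s^{a+2} = 0),
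\]
of degrees $1/(2a+4)$ and $1/4$.

\begin{Lem} \label{lem:sing}
The singular points with $y \ne 0$ are the same on $X$ and $X'$.
These \emph{common points} lie on $\Lambda$ and are listed in Section \ref{sec:table}.
The other singular points of $X$ are $\p_v$ and, in type I, $\p_u$.
The other singular points of $X'$ are:
\begin{itemize}
\item $\p'$, which is of type $cAx/b$;
\item in type I, the point $\p_z$, of type $\frac{1}{a+e}(1,e,a)$;
\item if $e=2$ and $\beta \ne 0$, the \emph{half point} $z = \beta w + \gamma s^2 = 0$ of $\Lambda'$, of type $\frac12(1,1,1)$.
\end{itemize}
In particular, $X'$ is a $\Q$-Fano $3$-fold with class group $\Z A$, and $X' \not\cong X$.
\end{Lem}

\begin{proof}
A singular point other than $\p'$ has a nontrivial stabilizer, so $x = 0$.
If $s \ne 0$, then $e = 2$ and all coordinates of odd degree vanish; this gives the half point.
If $s = y = 0$, the equations leave only the stated vertices.
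If $s = 0$ and $y \ne 0$, the index $r$ divides $a$.
The table lists all such $r>1$ except $r = a$ in Nos.~42 and 77, where quasismoothness forces $\p_y \notin X'$.

In the chart $w = 1$, the polynomial $F$ contains $y^2 + z^2$ and not $yz$.
By the equivariant Morse lemma, the germ at $\p'$ is
\begin{equation} \label{eq:cAx}
(y_1^2 + z_1^2 + q(x,s) = 0)/\Z_b,
\end{equation}
where $(x,s,y_1,z_1)$ have weights $(1,e,a,a+e)$.
The degrees of $f,g,h$ show that $q$ has order at least $4$ if $e = 1$, and no linear term if $e = 2$.
The singularity is isolated, so it is a terminal point of type $cAx/b$ \cite[\S 6]{Re}.
The last assertion follows from adjunction and Lemma \ref{lem:basic}.
\end{proof}

\subsection{Excluding methods}

Let $D$ and $G \ne 0$ be effective divisors on a normal surface.
If $\lambda$ is the largest number for which $D - \lambda G$ is effective, then $D - \lambda G$ omits a component of $G$.
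We call this \emph{subtracting $G$ from $D$}.

\begin{Lem} \label{lem:two}
Let $S \subset V$ be a normal surface with $A|_S \sim \Gamma + \Delta$, for distinct irreducible curves $\Gamma$ and $\Delta$.
If $\Gamma \cdot \Delta \ge \deg \Delta$, then $\ord_\Gamma (H|_S) \le n$.
\end{Lem}

\begin{proof}
Suppose that $\gamma = \ord_\Gamma (H|_S) > n$, and subtract $\Gamma + \Delta$ from $H|_S$.
The result has class $(n-\lambda)A$, so $\lambda \le n$ and the omitted curve is $\Delta$.
Intersecting with $\Delta$ gives $(n-\lambda) \deg \Delta \ge (\gamma - \lambda) \, \Gamma \cdot \Delta$, which is absurd.
\end{proof}

\begin{Lem} \label{lem:excl}
Let $\p$ be a quotient point of index $r$ with $\ord_E x = 1/r$.
Let $D, S \subset Y$ be the proper transforms of $(x=0)$ and $(t=0)$, where $t$ is $s$ or $y$.
If $B \cdot C \le 0$ for every curve $C \subset D \cap S$, and there is such a curve, then $\p$ is not a maximal center.
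\end{Lem}

\begin{proof}
Assume \eqref{eq:max}.
We have $D \sim B$.
On the normalization of $S$, subtract $D$ from $H_Y$.
The result has class $(n-\lambda)B - cE$, and intersecting with $A$ shows that $\lambda \le n$.
This class is negative on every component of $D|_S$.
But it is nonnegative on the omitted one.
\end{proof}

\begin{Lem} \label{lem:S}
Suppose that $\Lambda' = \Lambda_1 + \Lambda_2$.
A general $S \in |aA|$ is normal, $(x=0)|_S = \Lambda_1 + \Lambda_2$, and $\Lambda_1 \cdot \Lambda_2 \ge 1$.
\end{Lem}

\begin{proof}
The equation of $S$ is $y = \lambda x$ or $y = \lambda xs + \lambda' x^3$.
The base curve $\Lambda'$ is reduced and is cut out on $S$ by $x$.
By Bertini's theorem $S$ has isolated singularities, so it is normal.
The two curves meet at a point with $s, z \ne 0$.
There $X'$ is a nonsingular hypersurface, so $dx$ and $dy$ do not both vanish on its tangent space.
Hence a general $S$ is nonsingular at that point.
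\end{proof}

\subsection{Structure of the proof}

Sections \ref{sec:untwist}--\ref{sec:quot} prove the following; Section \ref{sec:table} records where each singular point is treated.

\begin{Thm} \label{thm:untwist}
Every maximal singularity on $X$ or $X'$ is untwisted by a birational map to $X$ or $X'$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be a Mori fiber space birational to $X$, with a linear system as in Theorem \ref{thm:known}(1).
Among all birational maps from $X$ or $X'$ to $T$, choose one for which the transform of this system has the least degree.
By Theorem \ref{thm:untwist} the transform has no maximal singularity, so the map is an isomorphism.
Finally, $X$ and $X'$ are birational and non-isomorphic Mori fiber spaces by Lemma \ref{lem:sing}.
\end{proof}

\section{Untwisting birational maps} \label{sec:untwist}

\subsection{Maps between $X$ and $X'$}

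Let $\{V,V'\} = \{X,X'\}$, and let $\nu$ be the $y$-adic valuation of the coordinate ring of $V'$.
Put $t = v$ if $V = X$, and $t = w$ if $V = X'$.
From $u = wy$ and $vu = h$ we see that $\nu(t) = -1$, and that $\nu \ge 0$ on the other coordinates of $V$.
So $\nu$ defines a divisor $E_\nu$ over $V$ with center $\p_t$.
For a form $\psi$ we have
\begin{equation} \label{eq:ord}
\ord_{E_\nu} \psi = \nu(\psi) + \frac{\deg \psi}{\deg t}.
\end{equation}

Let $\Omega$ be the residue $3$-form of $V$, which is homogeneous of degree one.
The residue forms of $X$ and $X'$ differ by a unit of $R[1/y]$ of degree $0$, that is, by a constant.
Hence the local pluricanonical generator $\Omega^{\deg t}/t$ at $\p_t$ has order $1$ along $E_\nu$.
Thus $a(E_\nu) = 1/\deg t$.

If $\psi$ defines $H$, then $y^{-\nu(\psi)}\psi$ defines its transform on $V'$, which has degree $n - a\nu(\psi)$.
By \eqref{eq:ord}, the inequality $\ord_{E_\nu} H > n \, a(E_\nu)$ says that $\nu(\psi) > 0$.
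Therefore \emph{if $E_\nu$ is a maximal singularity, then $V \ratmap V'$ untwists it}.

\begin{Prop} \label{prop:v}
A maximal singularity centered at $\p_v \in X$, or at $\p_u$ in type I, is untwisted by a map to $X'$.
\end{Prop}

\begin{proof}
The orbifold coordinates at $\p_v$ are $x,s,z$, and $\nu$ vanishes on every nonzero form in them.
By \eqref{eq:ord}, $E_\nu$ is the divisor of the Kawamata blowup.
For $\p_u$, use the symmetry.
\end{proof}

\begin{Prop} \label{prop:cAx}
A maximal singularity centered at $\p'$ is untwisted by a map to $X$.
\end{Prop}

\begin{proof}
By Theorem \ref{thm:known}(3), it suffices to show that every divisor $G$ with center $\p'$ and discrepancy $1/b$ arises as $E_\nu$ for one of our maps.

We first count such divisors.
Extend $b \ord_G$ to a valuation $\omega$ on the hypersurface in \eqref{eq:cAx}.
It has log discrepancy $b+1$.
The value of $\omega$ on each coordinate is congruent to its weight modulo $b$, because $A = -K_{X'}$.
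So we can write $\{y_1,z_1\} = \{\xi,\eta\}$ with $\omega(\xi) \ge \omega(\eta) + e$.
The projection to $(x,s,\xi)$ is a double cover ramified along $\eta = 0$.
The ramification formula gives
\[
b + 1 \ge \omega(x) + \omega(s) + \omega(\xi) - \omega(\eta) \ge 1 + e + e.
\]
Equality holds throughout.
Hence the restriction of $\omega$ to $(x,s,\xi)$ is monomial, with weights $(1,e,\omega(\eta)+e)$.

Let $q_0$ be the part of $q$ of lowest weight, for the weights $(1,e)$.
Since $\eta^2 = -\xi^2 - q$, the weight of $q_0$ is $2\omega(\eta)$.
This determines $\omega(\eta)$, and its residue modulo $b$ determines which variable is $\eta$.
So the restriction of $\omega$ does not depend on $G$.
There are thus at most two divisors $G$, and only one unless $q_0$ is a square.

In type I with $f \ne 0$, the symmetry gives a second map.
The two divisors differ, since $\omega(y) = a + b$ for the first and $\omega(y) = a$ for the second.
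In type II, suppose that $g_0$ involves $z$.
Compose our map with the involution of $X'$ exchanging the two roots of $F$ in $z$.
The two divisors differ, since $\omega(z) = a+3e$ for the first and $\omega(z) = a+e$ for the second.

In the remaining cases $F_1|_{y=0}$ is a monic quadratic over $\C[x,s]$.
It is $g_0$, as a polynomial in $z$, in type I, and $u^2 + uf_0 + g_0$ in type II.
It is irreducible, because $R/(y)$ is a domain.
Completing squares in $F|_{w=1}$ shows that $q_0$ is a constant multiple of its discriminant.
So $q_0$ is not a square, and $G = E_\nu$.
\end{proof}

\subsection{Birational involutions}

Let $\p \in V$ be a quotient point of index $r$.
Present $V$ as a complete intersection $(F_j = 0)$, possibly with a redundant coordinate.
Divide the coordinates into \emph{base variables} $\sigma = (x,s,\dots)$ and \emph{fiber variables} $\eta = (\eta_0,\dots,\eta_k)$.
We require that $\p$ is the vertex of $\eta_0$, and that $\deg \eta_i > r$ for $i > 0$.
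Let $\delta_j$ be the degree of $F_j$ in $\eta$.

Give $\sigma_i$ the weight $\deg \sigma_i$ and $\eta_i$ the weight $\deg \eta_i - r$.
The part of $F_j$ of lowest weight is then its part of degree $\delta_j$ in $\eta$.
We call the presentation \emph{adapted} if, for $\eta_0 = 1$, these parts can be solved for all but three variables, and those three include $x,s$ and have weights $1,r',r-r'$.

In an adapted presentation, the ambient weighted blowup with these weights divided by $r$ restricts to the Kawamata blowup $Y \to V$.
It has Cox coordinates $\sigma,\eta,\xi$, of classes
\[
\sigma_i \sim (\deg \sigma_i) B, \qquad \eta_i \sim (\deg \eta_i) B + E, \qquad \xi \sim E.
\]
The excluded loci are $(\xi = \eta_0 = 0)$ and $(\sigma = \eta_1 = \dots = \eta_k = 0)$, and $Y$ is defined by the equations $\xi^{\delta_j} F_j(\sigma,\eta/\xi) = 0$.
The same equations define a subscheme $\cC$ of the $\PP^{k+1}$-bundle over $\PP(\sigma)$ with fiber coordinates $(\xi : \eta)$.
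Comparing the excluded loci, we get
\begin{equation} \label{eq:YC}
Y \setminus (\sigma = 0) = \cC \setminus (\xi = \eta_0 = 0).
\end{equation}
On this open set, the projection $\pi \colon \cC \to \PP(\sigma)$ pulls $\cO(1)$ back to $B$.

Let $\Sigma \subset \PP(\sigma)$ be the locus $(x=s=0)$.
We may add to it a locus $(\ell = t = 0)$, where $\ell \ne 0$ is a linear form in $x,s$ and $t$ is a base form prime to $\ell$ on $V$.

\begin{Lem} \label{lem:inv}
Assume that the presentation is adapted and that one of the following holds over $\PP(\sigma) \setminus \Sigma$.
\begin{itemize}
\item[(Q)] $\dim \PP(\sigma) = 3$, $\prod \delta_j = 2$, and $\cC$ does not meet $(\xi = \eta_0 = 0)$.
\item[(E)] $\dim \PP(\sigma) = 2$, $e = 1$, and $(\delta_j)$ is $(3)$ or $(2,2)$.
Moreover $(\xi = \eta_0 = 0)$ cuts out a section $O$, at which every fiber is a nonsingular curve.
\end{itemize}
Then a maximal singularity at $\p$ is untwisted by a birational involution of $V$.
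\end{Lem}

\begin{proof}
Neither $x$ nor $\ell$ vanishes on $E$, so the equations of $\Sigma$ cut out a set of codimension $2$ in $Y$.
Let $Y^\circ$ be its complement.
By \eqref{eq:YC}, over $\PP(\sigma) \setminus \Sigma$ we have $Y^\circ = \cC$ in case (Q) and $Y^\circ = \cC \setminus O$ in case (E).
In case (E) all fibers are curves, since a surface in a fiber would meet $(\xi = \eta_0 = 0)$.

A complete curve in $Y^\circ$ contracted by $\pi$ has $B \cdot C = 0$.
By \eqref{eq:max} there are only finitely many.
Remove their images from the base and the corresponding fibers from $Y^\circ$.
The complement of $Y^\circ$ still has codimension at least $2$.

In case (Q), $\pi$ is now finite of degree $2$.
Its Galois involution $\tau$ is biregular on $Y^\circ$, and $E + \tau E = \pi^*\pi_* E$.

In case (E), every component of a fiber now passes through $O$.
The fibers are complete intersections and are nonsingular at $O$, so they are integral of arithmetic genus one.
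Let $\tau$ be the inversion with origin $O$; it is biregular on $Y^\circ$ by Theorem \ref{thm:known}(6).
On the generic fiber, $E + \tau E$ is linearly equivalent to a multiple of $O$.
As the fibers are integral, $E + \tau E$ is linearly equivalent on $Y^\circ$ to a pullback from the base.

In both cases $\tau$ is an automorphism of $Y$ in codimension one, it preserves $B$, and $E + \tau E \sim_\Q \kappa B$.
Here $\kappa > 0$, since the left side is effective and nonzero.
Therefore
\[
\tau H_Y \sim_\Q (n - c\kappa) B + cE,
\]
and the transform of $\cH$ on $V$ has degree $n - c\kappa < n$.
\end{proof}

\begin{Prop} \label{prop:inv}
A maximal singularity at any of the following points is untwisted by a birational involution:
\begin{itemize}
\item the point $\p_z \in X'$ in type I;
\item on both $X$ and $X'$, the common points of No.~41 and of No.~30 with $\alpha \ne 0$, and the point of index $4$ of No.~55;
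\item the common points of No.~19 on $X'$, and also on $X$ if $\Lambda$ is reducible.
\end{itemize}
\end{Prop}

\begin{proof}
We bring the equations to the forms below, where $\beta \ne 0$.
The variable $\eta_0$ is listed first, and the last column gives the third orbifold coordinate besides $x$ and $s$.
The dots stand for other monomials of degree at most $\delta_j$ in $\eta$.
In (h) and (i) they do not involve $v$.
{\small
\[
\begin{array}{c|c|c|c|l|c|c}
 & V & \text{No.} & \eta & \text{equations} & (\delta_j) & \\ \hline
\text{(a)} & X' & \text{type I} & z & z^2 w + \cdots & (2) & y \\
\text{(b)} & X' & 30, 41 & y & \beta y^2 z + \cdots & (2) & w \\
\text{(c)} & X' & 55 & y,z & yw - U, \ \ \beta y^2 U + z^2 + \cdots & (1,2) & z \\
\text{(d)} & X & 55 & y,z & vy + \cdots, \ \ \beta y^2 u + z^2 + \cdots & (1,2) & z \\
\text{(e)} & X & 30 & y,u & vy + \cdots, \ \ \alpha y^2 z + u^2 + \cdots & (1,2) & u \\
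\text{(f)} & X' & 19 & y,z & \beta y^3 w + \ell y^2 z + \alpha y z^2 + \cdots & (3) & z \\
\text{(g)} & X' & 19 & y,z & \beta yw + \ell z - U, \ \ y^2 U + (w+q) z^2 + \cdots & (1,2) & z \\
\text{(h)} & X & 41 & y,u,v & vy + u^2 + \cdots, \ \ vu - \beta y^2 z + \cdots & (2,2) & u \\
\text{(i)} & X & 19 & y,z,v & vy + z^2 + \cdots, \ \ v(t - \ell z)/\beta - y^2 t + \cdots & (2,2) & z
\end{array}
\]
}
Each row is adapted: the first term of an equation, or $y^2t$ in (i), displays the variable to be solved for.

In (a), $F$ is quadratic in $z$, except that No.~23 may have a term in $z^3$.
A shift of $w$ removes it.
Condition (Q) holds.
For a common point, we first shift $w$ or $z$ so that it becomes $\p_y \in X'$.

\emph{Nos.~30 and 41 on $X'$.}
The monomial $y^2 z$ occurs in $F$, by assumption in No.~30 and by quasismoothness in No.~41.
Absorb the terms divisible by $y^3$ into $z$.
This gives (b), and (Q) holds.

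\emph{No.~55.}
By quasismoothness $y^3 w$ occurs in $F$.
After a shift of $w$, it is the only monomial divisible by $y^3$.
Adjoining $U = yw$ gives (c).
On $X$, absorb into $v$ all the terms of $F_1$ divisible by $y$; this gives (d).
In both cases the term $z^2$ shows that (Q) holds.

\emph{No.~30 on $X$.}
Shift $z$ as in (b), and absorb into $v$ all the terms of $F_1$ divisible by $y$.
This gives (e), and the term $u^2$ shows that (Q) holds.

\emph{No.~41 on $X$.}
Absorb the $y^3$-term of $F_1$ into $v$.
The terms of $F_2$ of degree $3$ in $\eta$ are then multiples of $y^3$ or $y^2u$, and we absorb them into $z$.
This gives (h).
The locus $(\xi = y = 0)$ cuts out the section $\xi = y = u = 0$, where the equations have differentials $dy$ and $du$ along the fiber.
So (E) holds.

\emph{No.~19 on $X'$.}
After a shift of $w$,
\[
F = \beta y^3 w + \ell y^2 z + (\alpha y + w + q) z^2 + \cdots,
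\]
where $\ell, q \in \C[x,s]$, and the dots have degree at most $2$ in $(y,z)$ and do not involve $z^2$.
If $\alpha \ne 0$, this is (f).
The fibers are plane cubics, and they are nonsingular at $\xi = y = 0$.
So (E) holds.

Suppose that $\alpha = 0$.
Then $\ell \ne 0$, since otherwise $X'$ would not be quasismooth at $x = s = w = z^2 + \beta y^3 = 0$.
Adjoining $U = \beta yw + \ell z$ gives (g).
Now $\cC$ meets $(\xi = y = 0)$ only over $(\ell = w + q = 0)$.
We add this locus to $\Sigma$, and (Q) holds.

\emph{No.~19 on $X$.}
Normalize as in \eqref{eq:19}.
The two common points have $(u,v) = (0,-\beta y^2)$ and $(-\beta y^2,0)$.
By the symmetry it suffices to treat the first, which is the point $\p_y \in X'$ with $\alpha = 0$ just considered.
Absorb into $v$ the terms of $F_1$ divisible by $y$, and take $t = \beta u + \ell z$ as a coordinate in place of $u$.
This gives (i).
The locus $(\xi = y = 0)$ cuts out the section $\xi = y = z = 0$, where the differentials along the fiber are $dy$ and $(t \, d\xi - \ell \, dz)/\beta$.
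So (E) holds once we add $(\ell = t = 0)$ to $\Sigma$.
\end{proof}

\section{Excluding curves}

In this section we suppose that a curve $\Gamma$ is a maximal center, so that $m = \mult_\Gamma H > n$.
We derive a contradiction.

\subsection{Most of the curves}

\begin{Lem} \label{lem:curve}
We have $V = X'$, the family is No.~17, 19 or 23, and $\Gamma$ passes through $\p'$ and no other singular point.
In suitable coordinates, $\Gamma = (s=y=z=0)$ in Nos.~19 and 23, and $\Gamma$ is a component of degree $1/2$ of $(s=y=0)$ in No.~17.
\end{Lem}

\begin{proof}
From $n^2 A^3 = A \cdot H_1 \cdot H_2 \ge m^2 \deg \Gamma$ we get $\deg \Gamma < A^3 \le 1$.
By Theorem \ref{thm:known}(2), $\Gamma$ contains no quotient point.
Hence $V = X'$, $\p' \in \Gamma$ and $\deg \Gamma \in \frac1b \Z$.
The values of $A^3$ leave only Nos.~17, 19 and 23, with $\deg \Gamma = 1/b$.

Suppose that all forms of degree one vanish on $\Gamma$.
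In No.~17 they have no common curve.
In No.~19, every component of $\Lambda$ contains a quotient point.
In No.~23, the only component of $\Lambda'$ that can avoid $\p_z$ is $\Lambda_2$.
For $\Gamma = \Lambda_2$, Lemmas \ref{lem:S} and \ref{lem:two} give $m \le n$.

So some form $t$ of degree one is nonzero on $\Gamma$.
Since $\deg \Gamma = 1/b$, the function $w/t^b$ has a single simple pole on the normalization of $\Gamma$, lying over $\p'$, and $t$ has no other zero.
Put $t = 1$.
Every other coordinate vanishes at $\p'$, so if it has degree $d$, it restricts to a polynomial in $w$ of degree less than $d/b$.
Thus $x,s,y$ are constant on $\Gamma$, and $z$ is at most linear in $w$.

Substitute this into $F$ and compare the highest powers of $w$.
In No.~17 we get $y = 0$.
In Nos.~19 and 23 we find that $z$ is constant and $y(y+f) = 0$, so by the symmetry we may take $y = 0$.
Changes of $x,s,z$ now give the stated form.
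\end{proof}

\subsection{The remaining curves}

\begin{Prop}
In Nos.~19 and 23, no curve is a maximal center.
\end{Prop}

\begin{proof}
Put $l = a + b$.
Let $Y' \to X'$ be the blowup of $\p'$ with weights $\frac1b(1,e,l,a+e)$ on $(x,s,y,z)$.
Let $E$ be its exceptional divisor, and put $B = A - \frac1b E$.
In Cox coordinates $x,s,z,y',w,\xi$, with $y = \xi y'$, its equation is
\[
w^2 y'(\xi y' + f) + wg + \xi h = 0.
\]
The variables $x,s,z$ have classes $B, eB, (a+e)B$, and $y',w,\xi$ have classes $aB - E$, $bB + E$, $E$.
The divisor $E$ is $(y'f + g_0 = 0) \subset \PP(1,e,l,a+e)$.
It is prime because $R/(y)$ is a domain, and $E^3 = 4b/l$.

The curve $\tilde\Gamma = (s = z = y' = 0)$ is a $\PP^1$ with coordinates $(\xi : w)$, so $B \cdot \tilde\Gamma = 0$ and $E \cdot \tilde\Gamma = 1$.
By Lemma \ref{lem:basic}(2), $Y'$ is nonsingular at $\tilde\Gamma \cap E$, and hence along $\tilde\Gamma$.
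The ambient normal bundle of $\tilde\Gamma$ is $\cO \oplus \cO \oplus \cO(-1)$, and the equation has degree $1$ on $\tilde\Gamma$.
So its normal bundle in $Y'$ has degree $-2$.
Blow up $\tilde\Gamma$, with exceptional divisor $G$; then $G^3 = 2$.

The sections $s, z, \xi y', wy'$ of multiples of $B$ have degree at most $l$ and generate the ideal of $\tilde\Gamma$.
Together with $x$ they have no common zero.
Hence $B$ and $lB - G$ are nef.
With $\mu = \ord_E H$ we obtain
\begin{align*}
0 &\le (nA - \mu E - mG)^2 \cdot (lB - G) \\
&= l n^2 A^3 - 4\mu^2 - 2m \left( \frac{n}{b} - \mu \right) - 2m^2
< n^2 \left( lA^3 - \frac2b - \frac74 \right).
\end{align*}
The last step uses $2m\mu - 4\mu^2 \le m^2/4$ and $m > n$.
The final bracket is $-1/12$ in No.~19 and $-1/6$ in No.~23, a contradiction.
\end{proof}

\begin{Prop}
In No.~17, no curve is a maximal center.
\end{Prop}

\begin{proof}
Let $S = (s = \lambda y)$ with $\lambda$ general.
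After completing the square in $z$, its equation is
\[
z^2 = q(x,w)^2 - y P(x,y,w),
\]
where $q$ is a combination of $x^2w$ and $x^4$, and the $w^3$-term of $P$ is $w^3y$.
We have $A|_S \sim \Gamma + \Delta$, where $\Gamma$ and $\Delta$ are the curves $y = 0$, $z = \pm q$.
The surface $S$ is normal, by Bertini's theorem and because $X'$ is nonsingular along $\Gamma \setminus \{\p'\}$.

\emph{Case $q \ne 0$.}
Put $w = 1$.
By the Morse lemma, $yP = y_1^2 - \rho(x)^2$, where $\rho$ is the restriction of $y_1$ to $y = 0$.
The order of $\rho$ is that of $P(x,0,1)$, so it is odd and at least $3$, or infinite.
The order of $q$ is $2$ or $4$.
Let $j \ge 2$ be the smaller of the two orders.

The germ $(S,\p')$ is the quotient by $\Z_2$ of the $A_{2j-1}$ singularity
\[
(z + \sqrt{-1} \, y_1)(z - \sqrt{-1} \, y_1) = q^2 + \rho^2.
\]
On the lifts of $\Gamma$ and $\Delta$, both factors have order $j$ in $x$.
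So both lifts meet the middle curve of the minimal resolution, and their local intersection number is at least $j/2 \ge 1$.
Therefore $\Gamma \cdot \Delta \ge 1/2 = \deg \Delta$, and Lemma \ref{lem:two} gives $m \le n$.

\emph{Case $q = 0$.}
Now $A|_S \sim 2\Gamma$ and $\Gamma^2 = 1/4$.
On $\Gamma \cap (x = 1)$ we have $P = \lambda \, \partial F/\partial s + \partial F/\partial y$.
These two derivatives are polynomials in $w$ with no common zero, since $X'$ is nonsingular there.

They are not both constant.
Indeed, in the original coordinates, $q = 0$ implies that $z$ is constant on $\Gamma$ and that $g_0 = h_0 = \partial g_0/\partial z = 0$ there.
By Lemma \ref{lem:basic}(2) and Euler's relation, $\partial g_0/\partial s \ne 0$ or $f_0 \ne 0$.
These are the coefficients of $w$ in $\partial F/\partial s$ and of $w^2$ in $\partial F/\partial y$.

Hence $P|_\Gamma$ has a simple zero, and this point is a node of $S$.
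Write $H|_S = \gamma\Gamma + \Theta$, with $\Gamma \not\subset \Theta$; comparing degrees gives $\gamma \le 2n$.
Along the exceptional curve over the node, $H|_S$ has order at least $m$ and $\Gamma$ has order $1/2$.
Thus
\[
m - \frac{\gamma}{2} \le \Theta \cdot \Gamma = \frac{n}{2} - \frac{\gamma}{4}.
\]
Again $m \le n$.
\end{proof}

\section{Excluding nonsingular points}

\begin{Prop}
No nonsingular point $\p$ of $X$ or $X'$ is a maximal center.
\end{Prop}

\begin{proof}
Suppose that $\p$ is an isolated common zero of forms of degree at most $l$.
Every curve $C$ through $\p$ then satisfies $\mult_\p C \le l \deg C$.
So $\mult_\p (H_1 \cdot H_2) \le l n^2 A^3$, and by Theorem \ref{thm:known}(4) it suffices to have $lA^3 \le 4$.
If a coordinate $t$ is nonzero at $\p$, binomials in $t$ and the other coordinates $t'$ isolate $\p$.
They have degrees $\operatorname{lcm}(\deg t, \deg t')$.

The forms $x,s,y,u-v$ in type I, and $x,s,y,v$ in type II, define a finite map from $X$ to $\PP(1,e,a,\deg v)$.
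In type II, the forms $x,s,y,w$ define a finite map from $X'$ to $\PP(1,e,a,b)$.
Isolating the image of $\p$, we may take for $l$ the product of the four weights.
Then $lA^3$ is $4$ on $X$ and $2$ on $X'$.

It remains to treat $X'$ of type I.
In Nos.~19 and 50, any nonzero coordinate gives $l = 6$ and $l = 20$.
In No.~23, one of $x,s,y$ is nonzero, which gives $l = 6$.
In Nos.~30 and 42, if one of $x,s,w$ is nonzero, we get $l = 6$ and $l = 10$.
In each case $lA^3 \le 4$.

By the equations of $\Lambda$, the only points left are in No.~30 with $\alpha = 0$, on the curve $\Gamma = (x=s=w=0)$.
Let $S \in |A|$ be general.
It is normal, it is nonsingular at $\p$, and $A|_S \sim \Lambda = \Gamma + \Delta$, where $\Delta = (z^2 + wy^2 = 0)$.
These curves have degrees $1/12$ and $1/3$.
They meet only at $\p_y$, where $z,w$ are orbifold coordinates on $S$.
So $\Gamma \cdot \Delta = 2/3$ and $\Gamma^2 = -7/12$.

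Write $H|_S = \gamma\Gamma + \Theta$, with $\Gamma \not\subset \Theta$.
Lemma \ref{lem:two} gives $\gamma \le n$.
If $\p$ were a maximal center, then $(S, \Gamma + \frac1n \Theta)$ would not be log canonical at $\p$, by Theorem \ref{thm:known}(4).
Inversion of adjunction would give $\Theta \cdot \Gamma > n$.
But $\Theta \cdot \Gamma = (n + 7\gamma)/12 < n$.
\end{proof}

\section{Excluding terminal quotient singular points} \label{sec:quot}

\begin{Prop} \label{prop:irr}
The following are not maximal centers.
\begin{enumerate}
\item On both $X$ and $X'$: the common points of index $2$ in Nos.~29, 42, 55, 77, and those of index $3$ in Nos.~74, 77 and in No.~50 with $\alpha \ne 0$.
\item On $X$: the common points of No.~19, if $\Lambda$ is irreducible.
\item On $X'$: the half point, if $\Lambda'$ is irreducible.
\end{enumerate}
\end{Prop}

\begin{proof}
In (1) and (2), $x$ and $s$ are orbifold coordinates.
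For No.~50 this holds because $y^3z$ occurs in $F$, and in the other cases because $r$ divides $\deg F$.
Apply Lemma \ref{lem:excl} with $t = s$.
The intersection $D \cap S$ is the irreducible curve $\tilde\Lambda$, and $B \cdot \tilde\Lambda = eB^3$.
This is nonpositive, since $A^3 \le 1/2$ in the cases of index $2$ and $A^3 \le 1/6$ in those of index $3$.

In (3), the orbifold coordinates are $x,y,z$, and we take $t = y$.
Then $D \cap S = \tilde\Lambda'$ and $B \cdot \tilde\Lambda' = aA^3 - 1/2 < 0$.
\end{proof}

\begin{Prop} \label{prop:py}
The common point of Nos.~69 and 82, and that of Nos.~30 and 50 with $\alpha = 0$, is not a maximal center on $X$ or on $X'$.
\end{Prop}

\begin{proof}
The point is $\p_y$.
By quasismoothness, after a linear change of $x,s$ if $e = 1$, the only linear term of $F|_{y=1}$ is a multiple of $s$.
So $x,z,w$ are orbifold coordinates, and $s$ is a unit times $F(x,0,1,z,w)$.
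In the table, $C$ runs over the components of $\Lambda$.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{No.} & r & \operatorname{wt}(z,w) & F(0,0,1,z,w) & E \cdot \tilde C & \deg C \text{ on } X' & \deg C \text{ on } X \\ \hline
69 & 5 & (3,2) & z^2 + w^3 & 1 & 1/5 & 4/45 \\
82 & 5 & (1,4) & z^2 + w^3 & 1/2 & 1/10 & 4/65 \\
30 & 3 & (1,2) & w(z^2 + w) & 1 & 1/12, \ 1/3 & 2/15 \\
50 & 3 & (2,1) & w(z^2 + w) & 1/2 & 1/15, \ 1/6 & 2/21
\end{array}
\]
The polynomials in the fourth column have weighted orders $6,2,4,2$.
All terms of $F(x,0,1,z,w)$ have weight congruent to $\deg F$ modulo $r$, and none is linear, so no term has smaller weight.
Hence the leading form of $s$ is not divisible by $x$.

Take $t = s$ in Lemma \ref{lem:excl}.
By the above, $D \cap S$ has no curve in $E$.
The table shows that $B \cdot \tilde C = \deg C - \frac1r E \cdot \tilde C \le 0$ for every $C$, so the lemma applies.
\end{proof}

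\begin{Prop} \label{prop:half}
If $\Lambda'$ is reducible, the half point is not a maximal center.
\end{Prop}

\begin{proof}
The point lies on $\Lambda_1$ and not on $\Lambda_2$.
Let $\tilde S \subset Y$ be the proper transform of the surface of Lemma \ref{lem:S}, so that $B|_{\tilde S} \sim \tilde\Lambda_1 + \Lambda_2$.
We have $E \cdot \tilde\Lambda_1 = 1$.
Put
\[
k = \tilde\Lambda_1 \cdot \Lambda_2 \ge 1, \qquad
\theta = -B \cdot \tilde\Lambda_1 = \frac12 - \frac{1}{2a+4} \ge \frac13.
\]
Then $\tilde\Lambda_1^2 = -\theta - k$.

Assume \eqref{eq:max}, and subtract $\tilde\Lambda_1 + \Lambda_2$ from $H_Y|_{\tilde S}$.
The result has class $n'B - cE$ with $n' \ge 0$.
This class is negative on $\tilde\Lambda_1$, so the result is $\gamma\tilde\Lambda_1 + \Theta$, where $\Theta$ contains neither curve.
Intersecting with $\Lambda_2$ gives $n'/4 \ge \gamma k$.
Hence
\[
0 \le \Theta \cdot \tilde\Lambda_1 = -n'\theta - c + \gamma(\theta + k) < \gamma(\theta + k - 4\theta k) \le 0,
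\]
where the last step uses $1/\theta + 1/k \le 4$.
This is a contradiction.
\end{proof}

\section{The table} \label{sec:table}

The table lists the singular points of Lemma \ref{lem:sing} and the proposition that treats each of them.
Curves and nonsingular points were excluded above, so this completes the proof of Theorem \ref{thm:untwist}.

\begin{center}
\small
\begin{tabular}{l|l|c|c}
Point & No. & on $X$ & on $X'$ \\ \hline
$\p_v$ (and $\p_u$ in type I) & all & \ref{prop:v} & -- \\
$\p'$ & all & -- & \ref{prop:cAx} \\
$\p_z$ & type I & -- & \ref{prop:inv} \\
half point & $e = 2$ & -- & \ref{prop:irr}, \ref{prop:half} \\ \hline
common, $r = 2$ & 19, $\Lambda$ irreducible & \ref{prop:irr} & \ref{prop:inv} \\
 & 19, $\Lambda$ reducible & \ref{prop:inv} & \ref{prop:inv} \\
 & 29, 42, 55, 77 & \ref{prop:irr} & \ref{prop:irr} \\
common, $r = 3$ & 41; 30 with $\alpha \ne 0$ & \ref{prop:inv} & \ref{prop:inv} \\
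 & 74, 77; 50 with $\alpha \ne 0$ & \ref{prop:irr} & \ref{prop:irr} \\
 & 30 and 50 with $\alpha = 0$ & \ref{prop:py} & \ref{prop:py} \\
common, $r = 4$ & 55 & \ref{prop:inv} & \ref{prop:inv} \\
common, $r = 5$ & 69, 82 & \ref{prop:py} & \ref{prop:py}
\end{tabular}
\end{center}

\end{document}
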